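\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ve}{\vec\varepsilon}
\newcommand{\cone}[1]{\langle #1\rangle}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Residues along edges and the Euler-Maclaurin formula]{Residues along edges and the Euler-Maclaurin formula on cones}
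\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Guo, Paycha and Zhang that identifies the Algebraic Birkhoff Factorization of the exponential sum on lattice cones with the Euler-Maclaurin formula of Berline and Vergne. Translating a cone along one of its edges shows that the exponential sum and the exponential integral obey the same residue rule. Their convolution quotient is therefore holomorphic, and the factorization and the projection formula for the interpolating factor follow. The argument treats all cones at once, open and closed. It uses neither a reduction to smooth cones nor any subdivision property of the interpolating factor. We also give a short, independent proof of the theorem of the same authors on the subdivision property of convolution quotients.
\end{abstract}

\subjclass[2020]{52B20, 52B45, 52C07, 65B15}
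\keywords{lattice cones, Euler-Maclaurin formula, Algebraic Birkhoff Factorization, residues, subdivisions}

\maketitle

\tableofcontents

\section{Introduction}

The Euler-Maclaurin formula compares a sum over the integer points of an interval with an integral. Berline and Vergne~\cite{BV1} found a version for rational polytopes with one local term for each face. It is governed by an identity on cones,
\begin{equation}
S^c(C)=\sum_{F\preceq C}\mu^c(t(C,F))\,I(F),
\label{eq:intro}
\end{equation}
where $S^c$ is the exponential sum, $I$ is the exponential integral, and $t(C,F)$ is the cone transverse to the face $F$. One can solve Eq.~(\ref{eq:intro}) recursively for $\mu^c$. The difficulty is to show that the solution is holomorphic at zero.

Guo, Paycha and Zhang~\cite{GPZ1} read the right hand side as a convolution product, and recognized in it a factorization of the kind used by Connes and Kreimer~\cite{CK} in renormalization. Their result, stated precisely in Theorem~\ref{thm:main}, is the following.
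\smallskip

\noindent
{\bf Theorem} (\cite{GPZ1}) {\it Let $S^c=(S^c_1)^{*(-1)}*S^c_2$ be the Algebraic Birkhoff Factorization of the exponential sum into a holomorphic factor and a polar factor. Then $S^c_2=I$, the map $\mu^c=(S^c_1)^{*(-1)}$ satisfies Eq.~$(\ref{eq:intro})$, and $\mu^c$ is the holomorphic part $\pi_+S^c$ of $S^c$. The same holds for the sum $S^o$ over interior lattice points.}
\smallskip

Several proofs of the Euler-Maclaurin formula on cones are known. In~\cite{BV1}, one first shows that $\mu^c$ is a valuation, by a case analysis of the faces of a cone cut by a hyperplane. This reduces holomorphy to smooth cones, where a residue computation applies. Garoufalidis and Pommersheim~\cite{GP} extend these techniques to complement maps. Fischer and Pommersheim~\cite{FP} construct the interpolating factor algebraically on smooth cones and extend it by subdivision. The proof in~\cite{GPZ1} combines a computation of polar parts on smooth cones, the existence of smooth subdivisions, and a general theorem on subdivisions and convolution quotients. Finally, the appendix of~\cite{BV2} gives a shorter proof than~\cite{BV1}. It takes $\pi_+S^c$ as the definition of $\mu^c$, and it rests on a structure theorem for rational functions with poles on a hyperplane arrangement.

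We return to the recursion of~\cite{BV1} and to the idea, also due to Berline and Vergne, of cancelling residues along an edge. Our observation is that this cancellation can be carried out directly on an arbitrary cone, so that the steps surrounding it can be dropped. Let $v$ be the primitive vector of an edge $E$ of $C$. Multiplying a sum or an integral over $C$ by $1-e^v$ replaces $C$ by the slab $C\setminus(C+v)$. This slab lies over $t(C,E)$, and each of its fibres has lattice length one. Hence $S^c$, $S^o$ and $I$ satisfy one and the same residue rule (Lemma~\ref{lem:res}). The residue of Eq.~(\ref{eq:intro}) for $C$ is then Eq.~(\ref{eq:intro}) for $t(C,E)$, which leaves no residue for $\mu^c(C)$ (Proposition~\ref{prop:hol}). The theorem is a formal consequence.

Besides elementary polyhedral geometry, we use only the classical construction of $S^c$, $S^o$ and $I$, recalled in Section~\ref{ss:gen}. The splitting of germs into holomorphic and polar parts~\cite{GPZ2} is needed to state the theorem, but it plays no role in the proof of holomorphy.

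The other main result of~\cite{GPZ1} is the general theorem on subdivisions mentioned above. Although we no longer need it, we prove it in full (Theorem~\ref{thm:sub}), replacing the fivefold classification of faces and the recursive identities of~\cite{GPZ1} by one exchange of summations. Grouping faces by their span and concluding by induction is modelled on the proof of the valuation property in~\cite{BV1}. Sections~\ref{sec:sub} and~\ref{sec:em} are independent of each other, and both rely only on the notions set up in Section~\ref{sec:cones}.

\section{Lattice cones and their convolution product}
\label{sec:cones}

This section recalls the framework of~\cite{BV1,GPZ1}. Standard facts about faces of cones can be found in~\cite[\S1.2]{Fu}.

\subsection{Lattice cones and transverse cones}

Fix an inner product on $\R^\infty=\bigcup_k\R^k$ that takes rational values on rational vectors. A {\bf cone} is a set $\cone{w_1,\dots,w_r}=\sum_i\R_{\geq0}w_i$ with rational $w_i$. We write $\lin C$ for its linear span, $C^o$ for its relative interior, and $F\preceq C$ when $F$ is a face of $C$. A cone is {\bf strongly convex} if it contains no line, or equivalently if $\{0\}$ is a face.

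A {\bf lattice cone} is a cone $C$ together with a lattice $\Lambda_C$ of $\lin C$ consisting of rational vectors. We denote it simply by $C$. A face $F$ carries the lattice $\Lambda_C\cap\lin F$. An {\bf edge} of a strongly convex lattice cone $C$ is a one-dimensional face $E$, and its {\bf primitive vector} is the generator of the monoid $E\cap\Lambda_C$. The primitive vectors of the edges generate $C$, and no two of them are proportional.

For any cone $G\subseteq C$, let $p_G$ be the orthogonal projection along $\lin G$, and let $t(C,G)$ be the cone $p_G(C)$ with the lattice $p_G(\Lambda_C)$. When $G$ is a face, $t(C,G)$ is called the {\bf transverse cone}.

\begin{lemma}
\label{lem:trans}
Let $F\preceq C$. The lattice cone $t(C,F)$ is strongly convex, of dimension $\dim C-\dim F$. The map $G\mapsto t(G,F)$ is a bijection from the faces of $C$ containing $F$ to the faces of $t(C,F)$, lattices included, and
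$$t\big(t(C,F),t(G,F)\big)=t(C,G).$$
\end{lemma}

\begin{proof}
A linear form that is nonnegative on $C$ and zero on $F$ cuts out a face $G\supseteq F$ of $C$, and it cuts out the face $p_F(G)$ of $p_F(C)$. Every face of either kind arises in this way, and $G=C\cap p_F^{-1}(p_F(G))$. This gives the bijection, and the case $G=F$ gives strong convexity. The lattices match because $\ker p_F\subseteq\lin G$ implies $p_F(\Lambda_C\cap\lin G)=p_F(\Lambda_C)\cap p_F(\lin G)$. Finally, $\lin G$ is the orthogonal sum of $\lin F$ and $\lin t(G,F)$. This gives $p_{t(G,F)}\,p_F=p_G$ and, for $G=C$, the dimension.
\end{proof}

\subsection{The convolution group}

Let $A$ be a commutative unital $\Q$-algebra. The {\bf convolution product} of two maps $\phi,\psi$ from lattice cones to $A$ is
$$(\phi*\psi)(C)=\sum_{F\preceq C}\phi(t(C,F))\,\psi(F).$$
It is dual to the coproduct of~\cite{GPZ1}, and it is associative by Lemma~\ref{lem:trans}.

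Let $\G(A)$ be the set of maps that take the value $1$ on $\{0\}$ and vanish on every cone containing a line. All faces of such a cone contain a line, so $\G(A)$ is closed under convolution. Its unit is the map that vanishes on all nonzero cones. In $\G(A)$, the equation $\phi*\chi=\psi$ can be solved uniquely for $\phi$, or for $\chi$, by induction on the dimension. Thus $\G(A)$ is a group. We write $\phi^{*(-1)}$ for the inverse of $\phi$.

\begin{remark}
Since transverse cones are strongly convex, the values of the left factor on cones containing a line never enter a convolution product. Setting them to zero is the normalization that makes inverses and factorizations unique.
\end{remark}

\section{Subdivision properties}
\label{sec:sub}

In this section we determine how a convolution quotient behaves under subdivisions. A reader interested only in the Euler-Maclaurin formula may go directly to Section~\ref{sec:em}.

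\subsection{Subdivisions and transverse cones}

A {\bf subdivision} of a lattice cone $C$ is a set $\{C_1,\dots,C_n\}$ of lattice cones, each with lattice $\Lambda_C$, whose union is $C$ and any two of which meet in a common face. In particular $\dim C_i=\dim C$. For $\emptyset\neq J\subseteq[n]=\{1,\dots,n\}$, set $C_J=\bigcap_{i\in J}C_i$.

Let $\Sigma$ be the set of all faces of the $C_i$. Any two members of $\Sigma$ meet in a common face. Hence the faces of $C_J$ are the cones $G\in\Sigma$ with $J\subseteq J_G$, where $J_G=\{i\mid G\subseteq C_i\}$.

The next lemma has a counterpart in~\cite{GPZ1}. We prove it using tangent cones.

\begin{lemma}
\label{lem:local}
Let $G\in\Sigma$.
\begin{enumerate}
\item The cones $t(C_i,G)$, $i\in J_G$, are distinct and form a subdivision of $t(C,G)$. For $\emptyset\neq J\subseteq J_G$, we have $\bigcap_{i\in J}t(C_i,G)=t(C_J,G)$.
\label{it:loc1}
\item Let $F$ be the smallest face of $C$ containing $G$. If $\dim G=\dim F$, then $t(C,G)=t(C,F)$. Otherwise $t(C,G)$ contains a line.
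\label{it:loc2}
\end{enumerate}
\end{lemma}

\begin{proof}
Pick $g\in G^o$. For every cone $D\supseteq G$,
\begin{equation}
D+\lin G=\{y\mid g+sy\in D\text{ for all small }s>0\}.
\label{eq:tangent}
\end{equation}

(\ref{it:loc1}) If $i\notin J_G$, then $C_i\cap G$ is a proper face of $G$, so $C_i$ misses a neighborhood of $g$. By Eq.~(\ref{eq:tangent}),
$$C+\lin G=\bigcup_{i\in J_G}(C_i+\lin G),\qquad C_J+\lin G=\bigcap_{i\in J}(C_i+\lin G).$$
Applying $p_G$ gives the required union and intersections. For $i\neq j$ in $J_G$, the cone $t(C_i\cap C_j,G)$ is a proper face of both $t(C_i,G)$ and $t(C_j,G)$ by Lemma~\ref{lem:trans}, which also shows that the lattices agree.

(\ref{it:loc2}) We have $g\in F^o$, so Eq.~(\ref{eq:tangent}) gives $C+\lin G=C+\lin F$. Thus $t(C,G)$ contains the subspace $p_G(\lin F)$, which is nonzero if $\dim G<\dim F$. If the dimensions agree, then $p_G=p_F$.
\end{proof}

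\subsection{The subdivision property of a convolution quotient}

\begin{defn}[\cite{GPZ1}]
A map $\phi$ on lattice cones has the {\bf discrete closed subdivision property} if, for every subdivision $\{C_1,\dots,C_n\}$ of every lattice cone $C$,
$$\phi(C)=\sum_{\emptyset\neq J\subseteq[n]}(-1)^{|J|-1}\phi(C_J).$$
It has the {\bf continuous subdivision property} if instead $\phi(C)=\sum_{i=1}^n\phi(C_i)$.
\end{defn}

\begin{theorem}
\label{thm:sub}
If $\phi,\psi\in\G(A)$ have the discrete closed subdivision property, then $\chi=\phi^{*(-1)}*\psi$ has the continuous subdivision property.
\end{theorem}

\begin{proof}
Take a subdivision $\{C_1,\dots,C_n\}$ of $C$, and assume the result for cones of smaller dimension. Apply the subdivision property of $\psi$, expand each $\psi(C_J)$ using $\psi=\phi*\chi$, and exchange the sums:
$$\psi(C)=\sum_{G\in\Sigma}\chi(G)\sum_{\emptyset\neq J\subseteq J_G}(-1)^{|J|-1}\phi(t(C_J,G))=\sum_{G\in\Sigma}\phi(t(C,G))\,\chi(G).$$
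The second equality is the subdivision property of $\phi$, applied to the subdivision in Lemma~\ref{lem:local}.(\ref{it:loc1}).

For $F\preceq C$, let $\Sigma_F=\{G\in\Sigma\mid G\subseteq F,\ \dim G=\dim F\}$. This is a subdivision of $F$, since $F$ is the union of the cones $F\cap C_i\in\Sigma$ and those of smaller dimension are nowhere dense in $F$. As $\phi$ vanishes on cones containing a line, Lemma~\ref{lem:local}.(\ref{it:loc2}) turns the last formula into
$$\psi(C)=\sum_{F\preceq C}\phi(t(C,F))\sum_{G\in\Sigma_F}\chi(G).$$
Compare this with $\psi(C)=\sum_{F\preceq C}\phi(t(C,F))\,\chi(F)$. The terms with $F\neq C$ agree by induction, so the terms with $F=C$ agree as well. Since $\phi(\{0\})=1$ and $\Sigma_C=\{C_1,\dots,C_n\}$, this says that $\chi(C)=\sum_i\chi(C_i)$.
\end{proof}

\section{Euler-Maclaurin formulae for lattice cones}
\label{sec:em}

We now compute the residues of the generating functions, deduce that the interpolating factor is holomorphic, and read off the factorization.

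\subsection{Generating functions}
\label{ss:gen}

A vector $x\in\R^k$ is regarded as the linear function $\ve\mapsto\langle x,\ve\rangle$ on $(\C^k)^*$, which gives a meaning to $e^x$ and $1/x$. The integer $k$ is always taken large enough for the cones at hand.

Let $\M_+$ be the algebra of holomorphic germs at zero with rational Taylor coefficients. Let $\M$ be the algebra obtained from $\M_+$ by inverting the nonzero rational vectors. A {\bf polar germ} is a germ
$$\frac{h(\ell_1,\dots,\ell_r)}{L_1^{s_1}\cdots L_n^{s_n}},\qquad n\geq1,\quad s_1,\dots,s_n\geq1,$$
where $h\in\M_+$, the $L_j$ are linearly independent rational vectors, and the $\ell_i$ are rational vectors orthogonal to all the $L_j$. Let $\M_-$ be the $\Q$-span of the polar germs. By~\cite{GPZ2},
\begin{equation}
\M=\M_+\oplus\M_-,
\label{eq:split}
\end{equation}
and $\pi_+$ denotes the resulting projection onto $\M_+$.

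Let $C$ be a strongly convex lattice cone whose edges have primitive vectors $v_1,\dots,v_m$. On the open set where $\re v_i<0$ for all $i$, put
$$S^c(C)=\sum_{x\in C\cap\Lambda_C}e^x,\qquad S^o(C)=\sum_{x\in C^o\cap\Lambda_C}e^x,\qquad I(C)=\int_Ce^x\,dx.$$
Here $dx$ is the Lebesgue measure on $\lin C$ for which $\Lambda_C$ has covolume one. The following facts are classical; see~\cite[\S3]{BV1}.

\begin{lemma}
\label{lem:poles}
Let $\Phi$ be one of $S^c$, $S^o$, $I$.
\begin{enumerate}
\item The product $(1-e^{v_1})\cdots(1-e^{v_m})\,\Phi(C)$ extends to an entire function with rational Taylor coefficients. In particular, $v_1\cdots v_m\,\Phi(C)\in\M_+$.
\label{it:poles}
\item $I(C)$ is a rational linear combination of fractions $1/(w_1\cdots w_n)$, where $w_1,\dots,w_n$ is a rational basis of $\lin C$.
\label{it:frac}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the $v_i$ are linearly independent, and let $P=\Lambda_C\cap\sum_i(0,1]v_i$. Then
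$$S^o(C)=\frac{\sum_{x\in P}e^x}{(1-e^{v_1})\cdots(1-e^{v_m})},\qquad I(C)=\frac{(-1)^m\,|P|}{v_1\cdots v_m}.$$
In general, triangulate $C$ without adding edges. Both $C$ and $C^o$ are disjoint unions of relative interiors of cones of the triangulation, and only the cones of top dimension contribute to $I(C)$.
\end{proof}

On a cone containing a line, all three functions are set equal to zero. This is also the value obtained by subdividing the cone, as in~\cite{GPZ1}, by the classical theorem of Lawrence and Khovanskii-Pukhlikov (see~\cite{La} and~\cite[\S3]{BV1}). Thus $S^c$, $S^o$ and $I$ belong to $\G(\M)$.

\subsection{The residue along an edge}

Let $H$ be a hyperplane of $(\C^k)^*$. A quotient of holomorphic functions whose denominator is not identically zero on $H$ restricts to a meromorphic function on $H$. This restriction respects sums and products.

\begin{lemma}
\label{lem:res}
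Let $E$ be an edge of a strongly convex lattice cone $C$, let $v$ be its primitive vector, and let $H=\{v=0\}$. For $\Phi\in\{S^c,S^o,I\}$,
$$\big(v\,\Phi(C)\big)\big|_H=-\,\Phi(t(C,E))\big|_H.$$
\end{lemma}

\begin{proof}
Number the primitive vectors so that $v=v_1$. Both restrictions exist by Lemma~\ref{lem:poles}.(\ref{it:poles}), since neither $v_2,\dots,v_m$ nor the edges of $t(C,E)$ are parallel to $v$.

Write $\Phi(C)=\int_Ke^x\,d\nu$, where $K$ is $C$ or $C^o$, and $\nu$ is the counting measure of $\Lambda_C$ or the measure $dx$. Then $K+v\subseteq K$, and $\nu$ is invariant under translation by $v$. So, where the integral converges,
\begin{equation}
(1-e^v)\,\Phi(C)=\int_Be^x\,d\nu,\qquad B:=K\setminus(K+v).
\label{eq:slab}
\end{equation}

The set $K$ consists of the sums $\sum_ia_iv_i$ with all $a_i\geq0$, or with all $a_i>0$ in the open case. Such a sum lies in $K+v$ when $a_1>1$. Hence $B\subseteq[0,1]v+\cone{v_2,\dots,v_m}$. The integral in Eq.~(\ref{eq:slab}) therefore converges locally uniformly on the larger convex open set
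$$U=\{\re v_2<0,\ \dots,\ \re v_m<0\},$$
and the equation persists there by analytic continuation. The set $U$ meets $H$, because some linear form vanishes on the face $E$ and is negative on $C\setminus E$.

A line parallel to $v$ that meets $K$ meets it in a half-line. It therefore meets $B$ in a half-open segment whose endpoints differ by $v$. As $\Lambda_C\cap\R v=\Z v$, this segment has lattice length one, and it contains exactly one point of $\Lambda_C$ if the line contains any. So $p_E$ carries $\nu|_B$ to the counting measure, respectively the normalized Lebesgue measure, of $p_E(\Lambda_C)$, restricted to $p_E(K)$. Here $p_E(K)$ is $t(C,E)$, or its relative interior in the open case.

On $H$ we have $e^x=e^{p_E(x)}$. Thus the integral in Eq.~(\ref{eq:slab}) equals $\Phi(t(C,E))$ on $U\cap H$. By analytic continuation, $(1-e^v)\Phi(C)$ and $\Phi(t(C,E))$ have the same restriction to $H$. It remains to note that $v/(1-e^v)$ restricts to $-1$.
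\end{proof}

\begin{ex}
Let $C$ be the cone over a unit square, with lattice $\Z^3$ and primitive vectors $v_1=(0,0,1)$, $v_2=(1,0,1)$, $v_3=(0,1,1)$, $v_4=(1,1,1)$. Then
$$S^c(C)=\frac{1-e^{v_1+v_4}}{\prod_{i=1}^4(1-e^{v_i})},\qquad I(C)=-\frac{v_1+v_4}{v_1v_2v_3v_4}.$$
Multiplying by $-v_1$ and setting $v_1=0$ leaves $1/\big((1-e^{v_2})(1-e^{v_3})\big)$ and $1/(v_2v_3)$. These are the sum and the integral over the quadrant transverse to $v_1$.
\end{ex}

\subsection{Holomorphy of the interpolating factor}

From now on, $S$ stands for either $S^c$ or $S^o$. Define $\mu=S*I^{*(-1)}\in\G(\M)$, written $\mu^c$ or $\mu^o$ accordingly. For a strongly convex lattice cone $C$, the equation $S=\mu*I$ reads
\begin{equation}
\mu(C)=S(C)-\sum_{\{0\}\neq F\preceq C}\mu(t(C,F))\,I(F).
\label{eq:rec}
\end{equation}

\begin{prop}
\label{prop:hol}
For every lattice cone $C$, the germ $\mu(C)$ lies in $\M_+$.
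\end{prop}

\begin{proof}
We may assume that $C$ is nonzero and strongly convex, and we argue by induction on $\dim C$. The germs $\mu(t(C,F))$ in Eq.~(\ref{eq:rec}) lie in $\M_+$ by the induction hypothesis. The primitive vectors of a face are among the primitive vectors $v_1,\dots,v_m$ of $C$. So Lemma~\ref{lem:poles}.(\ref{it:poles}) gives
$$h:=v_1\cdots v_m\,\mu(C)\in\M_+.$$

Let $E$ be an edge of $C$ with primitive vector $v$. Multiply Eq.~(\ref{eq:rec}) by $v$ and restrict to $H=\{v=0\}$. If $F$ does not contain $E$, then $I(F)$ has no pole along $H$, and its term disappears. Lemma~\ref{lem:res} applies to all the other terms and gives
$$\big(v\,\mu(C)\big)\big|_H=\Big(-S(t(C,E))+\sum_{E\preceq F\preceq C}\mu(t(C,F))\,I(t(F,E))\Big)\Big|_H.$$
By Lemma~\ref{lem:trans}, the sum on the right is $(\mu*I)(t(C,E))=S(t(C,E))$. So the right hand side is zero.

Thus $h$ vanishes on each of the distinct hyperplanes $\{v_i=0\}$. It is therefore divisible by $v_1\cdots v_m$ in $\M_+$.
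\end{proof}

\subsection{Algebraic Birkhoff Factorization and the Euler-Maclaurin formula}

\begin{theorem}
\label{thm:main}
Let $S$ be $S^c$ or $S^o$.
\begin{enumerate}
\item {\bf (Algebraic Birkhoff Factorization)} There is a unique pair $S_1,S_2\in\G(\M)$ such that $S=S_1^{*(-1)}*S_2$ and such that $S_1(C)\in\M_+$ and $S_2(C)\in\M_-$ for all $C\neq\{0\}$.
\label{it:abf}
\item {\bf (Euler-Maclaurin formula)} The factors are given by $S_2=I$ and $S_1^{*(-1)}=\mu$. For every lattice cone $C$,
$$S(C)=\sum_{F\preceq C}\mu(t(C,F))\,I(F).$$
\label{it:em}
\item {\bf (Projection formula)} $\mu=\pi_+S$.
\label{it:proj}
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{it:abf}) and (\ref{it:em}) By Proposition~\ref{prop:hol}, $\mu$ lies in the group $\G(\M_+)$, and hence so does $\mu^{*(-1)}$. By Lemma~\ref{lem:poles}.(\ref{it:frac}), $I(C)\in\M_-$ for $C\neq\{0\}$. Since $S=\mu*I$, the pair $(\mu^{*(-1)},I)$ has the required properties.

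Any pair as in (\ref{it:abf}) satisfies $S_2=S_1*S$. For a nonzero strongly convex $C$, this means
$$S_2(C)-S_1(C)=\sum_{\{0\}\neq F\preceq C}S_1(t(C,F))\,S(F).$$
The right hand side involves $S_1$ only on cones of smaller dimension. By Eq.~(\ref{eq:split}), it determines both $S_1(C)$ and $S_2(C)$. Uniqueness follows by induction.

(\ref{it:proj}) Both sides vanish on cones containing a line, so let $C$ be strongly convex. An induction with Eq.~(\ref{eq:rec}) shows that, for every $D$, the germ $\mu(D)$ depends only on the restriction of $\ve$ to $\lin D$. Hence $\mu(t(C,F))$ is a holomorphic function of rational vectors orthogonal to $\lin F$. By Lemma~\ref{lem:poles}.(\ref{it:frac}), the product $\mu(t(C,F))\,I(F)$ is then a sum of polar germs whenever $F\neq\{0\}$. Applying $\pi_+$ to Eq.~(\ref{eq:rec}) gives $\mu(C)=\pi_+S(C)$.
\end{proof}

\begin{remark}
The subdivision properties of the factors, on which the proof in~\cite{GPZ1} is built, are now consequences of the theorem. The polar factor is $I$, so it has the continuous subdivision property. Since $\pi_+$ is linear, $\mu^c$ and $\mu^o$ inherit every linear relation satisfied by $S^c$ and $S^o$. In particular, $\mu^c$ has the discrete closed subdivision property, and $\mu^c(C)=\sum_{F\preceq C}\mu^o(F)$.
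\end{remark}

\begin{thebibliography}{GPZ2}

\bibitem[BV1]{BV1} N. Berline and M. Vergne, Local Euler-Maclaurin formula for polytopes, {\it Mosc. Math. J.} {\bf 7} (2007), 355--386. arXiv:math/0507256.

\bibitem[BV2]{BV2} N. Berline and M. Vergne, Local asymptotic Euler-Maclaurin expansion for Riemann sums over a semi-rational polyhedron, in {\it Configuration Spaces}, Springer INdAM Ser. {\bf 14}, Springer, 2016. arXiv:1502.01671.

\bibitem[CK]{CK} A. Connes and D. Kreimer, Renormalization in quantum field theory and the Riemann-Hilbert problem I, {\it Comm. Math. Phys.} {\bf 210} (2000), 249--273.

\bibitem[FP]{FP} B. Fischer and J. Pommersheim, An algebraic construction of sum-integral interpolators, arXiv:2101.04845.

\bibitem[Fu]{Fu} W. Fulton, {\it Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem[GP]{GP} S. Garoufalidis and J. Pommersheim, Sum-integral interpolators and the Euler-Maclaurin formula for polytopes, {\it Trans. Amer. Math. Soc.} {\bf 364} (2012), 2933--2958. arXiv:1002.3522.

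\bibitem[GPZ1]{GPZ1} L. Guo, S. Paycha and B. Zhang, Algebraic Birkhoff factorization and the Euler-Maclaurin formula on cones, {\it Duke Math. J.} {\bf 166} (2017), 537--571. arXiv:1306.3420.

\bibitem[GPZ2]{GPZ2} L. Guo, S. Paycha and B. Zhang, A conical approach to Laurent expansions for multivariate meromorphic germs with linear poles, {\it Pacific J. Math.} {\bf 307} (2020), 159--196. arXiv:1501.00426.

\bibitem[La]{La} J. Lawrence, Rational-function-valued valuations on polyhedra, in {\it Discrete and Computational Geometry}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. {\bf 6}, Amer. Math. Soc., 1991, 199--208.

\end{thebibliography}

\end{document}
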